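# Cooling a Microwave Mode Below Its Active Cold Load: Exact Limits on Pre-cooling and Interrogation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Active pre-cooling (APC) removes thermal photons from a room-temperature cavity by over-coupling it to the input of a low-noise amplifier (LNA). The noise temperature of that input has been regarded as the method's floor. We determine the exact floor over all protocols built from any number of modes, time-dependent couplings, parametric pumps and feedback. It is set by the two roots of a single quadratic. For the LNA used to demonstrate APC, the floor falls from 29.1 K to 11.6 K, and a stationary two-mode circuit approaches it. A design with finite parameters gives 19.7 K. We also find the best achievable signal-to-noise ratio for a transient of known shape, given bounds on the coupling and the pump, and construct schedules that approach it. For a 2 μs pulse, the system noise is 2.5 times lower than that of lossless APC without any pump, and at least 4.6 times lower with a sub-MHz pump rate. Both values lie below the Bode–Fano limit of time-invariant matching. The work is theoretical, and all numerical values are evaluations of closed formulas.

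## I. INTRODUCTION

A cavity mode at 1.45 GHz holds about four thousand thermal photons at room temperature. These limit electron paramagnetic resonance (EPR) and related measurements. Optically polarized spins can absorb many of them without a refrigerator. Wu *et al.* [1] reached about 50 K in bursts, with their simulation suggesting a dip to about 10 K, and Day *et al.* [2] reached about 70 K continuously.

Chen and Oxborrow [3] dispensed with the spins and the laser. They used the input of an LNA as an active cold load (ACL) of temperature $T_{\rm cold}=29.1$ K. At coupling factor $\kappa$, a cavity at $T_0=290$ K then has

$$T_{\rm mode}=\frac{T_0+\kappa T_{\rm cold}}{1+\kappa}.\tag{1}$$

They measured 123 K, and interrogated their sample after switching to critical coupling. They concluded that, once $\kappa$ is large, further cooling requires a better load. Their protocol, however, discards the output of the cooling LNA. We ask what can be achieved when this output is used in the best way.

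The ingredients we use are known. Feeding a detector's output back to an oscillator is cold damping [4], and parametric driving can sharpen the underlying estimate [5]. Hofer and Hammerer [6] showed that feedback can cool under a sum-frequency (blue-sideband) pump, although in their setting the red sideband remained better. Bounds exist for feedback with a fixed Hamiltonian [7], for Gaussian cooling without measurement [8], and for one oscillator with a controlled measurement angle [9].

On the read-out side, Chaudhuri *et al.* [10] used the Bode–Fano inequality to limit time-invariant receivers, and Shlivinski and Hadad [11] showed that switching can evade that inequality for pulses. Schmerling *et al.* [12] recently optimized the estimation of an impulse by numerical, non-convex optimal control.

Our contribution is a pair of global optima, each with a converse and a matching construction. To our knowledge neither has been obtained before. Proofs are in the Supplemental Material.

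## II. ACTIVE COLD LOADS AS DETECTORS

We use the noise-wave representation of Bauer and Rothe, as described by Penfield [13]. With waves referred to the optimum source impedance, a high-gain LNA has two *uncorrelated* noise sources. A wave $A$ travels out of its input, and a wave $B$ is added to whatever it receives. Their temperatures are

$$T_B=T_{\min},\qquad T_A=T_\Sigma-T_{\min},\qquad T_\Sigma=4T_0\frac{R_n}{Z_0}\frac{1-|\Gamma_{\rm opt}|^2}{|1+\Gamma_{\rm opt}|^2}.\tag{2}$$

For the Qorvo QPL9547, Table S1 of Ref. [3] lists $T_{\min}=11.6$ K, $R_n=2.00\ \Omega$ and $\Gamma_{\rm opt}=0.073+0.125i$. Hence $T_\Sigma=38.9$ K and $T_A=27.3$ K. In general we assume only that $0<T_A<T_0$ and $T_B>0$.

Let $a$ be the complex envelope of a mode, normalized so that $T_{\rm mode}=\langle|a|^2\rangle$. Let $\gamma=2\pi f_0/Q_0$ be its intrinsic decay rate. The mode and the LNA's record $y$ obey

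$$da=-\tfrac12\gamma(1+\kappa)a\,dt+\sqrt\gamma\,d\xi+\sqrt{\kappa\gamma}\,dA+du,\tag{3}$$

$$dy=\sqrt{\kappa\gamma}\,a\,dt-dA+dB.\tag{4}$$

Here $\xi$, $A$ and $B$ are independent circular complex Wiener processes of intensities $T_0$, $T_A$ and $T_B$. The drive $du$ enters through a weak port whose loss is included in $\gamma$. As in the cold-load formula of Ref. [3], we neglect noise returning from the LNA's output.

Input mismatch is already covered by these equations. Relative to the optimum impedance, the LNA reflects with coefficient $\Gamma'=(S_{11}-\Gamma_{\rm opt}^*)/(1-S_{11}\Gamma_{\rm opt})$, up to a phase. The reflected wave is proportional to the record, so it is one particular choice of $du$. It gives the available temperature

$$T_{\rm cold}=\frac{T_A+|\Gamma'|^2T_B}{1-|\Gamma'|^2},$$

which reproduces Eq. (1) of Ref. [3]. It also rescales the apparent coupling by a factor that depends on line length, and we choose the length that makes this factor one.

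Both of our results rest on the quadratic

$$H_\kappa(z)=T_0-z-\frac{\kappa}{T_\Sigma}(z-T_A)(z+T_B).\tag{5}$$

Let $K>0$ be the largest available coupling factor, and write the roots of $H_K$ as $P>0$ and $-R<0$. Then

$$P-R=T_A-T_B-\frac{T_\Sigma}{K},\qquad PR=T_AT_B+\frac{T_0T_\Sigma}{K}.\tag{6}$$

One has $T_A<P<T_0$ and $R>T_B$. As $K\to\infty$, $P\to T_A$ and $R\to T_B$. In the language of Ref. [14], $P$ is the error in predicting the field from the past record, and $R$ is the error in retrodicting it from the future record.

## III. ACTIVE PRE-COOLING BELOW THE LOAD TEMPERATURE

By a *protocol* we mean the following.

- There are finitely many modes, including the target. Each has any intrinsic rate $\gamma_j>0$ and starts in equilibrium at $T_0$.
- Each mode is coupled to its own copy of the LNA, with $0\le\kappa_j(t)\le K$.
- The modes evolve under any time-dependent quadratic Hamiltonian. This includes tuning, mode mixing and parametric pumping.
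- The couplings, Hamiltonian and drives may depend causally, in any way, on all the records.

We take the mode frequencies to be close enough that their ratios can be set to one. Unequal frequencies are treated in Sec. S1.

**Theorem 1.** *The infimum of the target's temperature is*

*(a) $P$, over protocols whose Hamiltonian conserves photon number;*

*(b) $\min(P,\sqrt{PR})$, over protocols with a single mode;*

*(c) $\min(P,R)$, over all protocols.*

Pumping therefore helps exactly when $K(T_A-T_B)>T_\Sigma$, which for the QPL9547 means $K>2.5$. Two modes always suffice.

The value in (a) is reached by plain cold damping, $du=-\sqrt{K\gamma}\,(P-T_A)\,dy/T_\Sigma$.

To reach $R$, leave the target $a$ unconnected and couple the LNA, with factor $K$, to a lower-$Q$ idler mode $b$. Pump at the sum of the two frequencies, which adds $gb^*dt$ to $da$ and $ga^*dt$ to $db$. Feed the record back to the idler, and its complex conjugate back to the target, with constant gains. The conjugate is obtained by mixing the LNA's output with the pump.

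Put $\varepsilon=\gamma_aT_\Sigma/(K\gamma_b)$ and choose any $\delta>0$ with $R+\delta+\varepsilon<T_0$. With the pump and gains given in Sec. S1, the circuit is stable. The target settles into a thermal state with exactly

$$T_{\rm mode}=\frac{T_0+\kappa_{\rm eff}(R+\delta+\varepsilon)}{1+\kappa_{\rm eff}},\qquad \kappa_{\rm eff}=\frac{\delta}{\varepsilon}\,\frac{P+R+\delta}{P+R+2\delta+\varepsilon}.\tag{7}$$

This has the form of Eq. (1), with a synthetic load whose temperature can approach $T_{\min}$. Physically, the pump reverses the sign of the conductance that the target sees, which exchanges the roles of the LNA's two noise waves. Turning off the pump and feedback disconnects the load, so the cooling path needs no microwave switch.

## IV. OPTIMAL SWITCHOVER AND INTERROGATION

A lower mode temperature does not by itself determine the sensitivity, so we now optimize the whole measurement. We consider one mode and measure time in units of $1/\gamma$. To the right side of Eq. (3) we add

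$$\left[\theta f(t)-i\Delta(t)a+\tfrac12\mu(t)a^*\right]dt.\tag{8}$$

Here $\theta$ is the unknown real amplitude and $f$ is a known waveform supported in $[0,\tau]$. We take $f$ to be nonzero, with bounded modulus and continuously differentiable phase. It may represent a spin echo or free-induction decay from a weakly coupled sample.

The controls are the coupling $\kappa\le K$, the detuning $\Delta$, a degenerate pump $|\mu|\le G$, and the drive $du$. Setting $G=0$ means that there is no pump. The controls may be adaptive, and may act for any finite time before and after the signal.

Let $\rho$ be half the Fisher information about $\theta$ in the record. We define the system noise temperature as $T_{\rm sys}=\int|f|^2dt/\rho$. The number of repetitions needed for a given precision is proportional to $T_{\rm sys}$. Finally, let

$$\Phi(z)=T_0-z-G|z|-\frac K{T_\Sigma}\big[(z-T_A)(z+T_B)\big]_+ ,\tag{9}$$

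where $[\,\cdot\,]_+$ is the positive part. This function is the minimum of $H_\kappa(z)+\mu z$ over the allowed $\kappa$ and real $\mu$. It is concave, with zeros $z_-<0<z_+$. For $G=0$, $z_+=P$ and $z_-=-R$.

**Theorem 2.** *The supremum of $\rho$ over all controls is*

$$\rho_*=\inf_{z(\cdot)}\int_0^\tau\frac{|f(t)|^2}{\Phi(z)-\dot z}\,dt.\tag{10}$$

*The infimum is over absolutely continuous paths with both endpoints in $[z_-,z_+]$ and $\Phi(z)-\dot z\ge0$, reading $0/0$ as $0$. Pre-programmed schedules without feedback approach $\rho_*$.*

Equation (10) is a convex problem for one real function, and every trial path bounds every protocol. The path $z\equiv0$ gives the familiar limit $T_{\rm sys}\ge T_0$. That additive feedback brings no sensitivity gain was known [15]; here the same holds for adaptive coupling and pumping.

The proof constructs the schedule by a search over one number. Up to an arbitrarily small smoothing at the switching points, the rule is to disconnect the LNA while $-T_B<z<T_A$ and to couple it fully otherwise. The pump de-amplifies while $z>0$ and amplifies while $z<0$.

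For a rectangular pulse, consider a three-step schedule:

1. Prepare the mode with the controls that minimize at $z_+$, keeping the record.
2. Switch off the coupling and the pump while the signal accumulates.
3. Read out with the controls that minimize at $z_-$, ending with the LNA connected.

With $x=e^{\tau/2}$, this gives

$$T_{\rm sys}\le\frac{\tau\left[z_++T_0(x^2-1)+|z_-|x^2\right]}{4(x-1)^2}.\tag{11}$$

**Corollary.** *For $G=0$ and $K\to\infty$, this schedule is globally optimal, with equality in Eq. (11), whenever $(x-1)^2\le T_\Sigma/(T_0+T_B)$.*

Similar sequences appear in the catch and release of microwave photons [16] and, with a pump, in the amplification of ion motion [17]. The corollary says that for short pulses the cavity should be uncoupled during the signal, whereas APC couples it critically.

## V. RESULTS

*Mode cooling:* Table I evaluates Theorem 1 for the QPL9547 with lossless connections. At the coupling factor of 3.8 used in Ref. [3], feedback alone lowers the temperature from 83 K to 60 K. At high coupling, the pump halves it again.

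**Table I.** Lowest mode temperatures, in kelvin.

| $K$ | APC, Eq. (1) | No pump, $P$ | One mode, $\sqrt{PR}$ | Any protocol, $R$ |
|---|---|---|---|---|
| 3.8 | 83.5 | 60.1 | 57.3 | 54.7 |
| 10 | 52.8 | 44.4 | 38.0 | 32.6 |
| 100 | 31.7 | 29.7 | 20.7 | 14.4 |
| $\infty$ | 29.1 | 27.3 | 17.8 | 11.6 |

For a finite design, take the target of Ref. [3], with $Q_0=164{,}000$ and $1/\gamma_a=18.0\ \mu$s. Take an idler of intrinsic quality factor $10^4$ and $K=100$, so that its loaded quality factor is about 100. Then $\varepsilon=0.0237$ K. Choosing $\delta=2.5$ K gives $\kappa_{\rm eff}=100$, $g/2\pi=1.96$ MHz and

$$T_{\rm mode}=19.7\ \text{K}.$$

No unpumped protocol reaches this temperature with this LNA, at any coupling.

*Application to EPR:* For the same cavity, the corollary covers pulses up to 11 μs long. Table II treats a 2 μs pulse, $\tau=1/9$. The APC row grants that method infinite over-coupling, lossless connections and an optimal filter, so it is more favorable than the apparatus of Ref. [3]. The value $G=100$ corresponds to a pump rate of $2\pi\times0.88$ MHz.

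**Table II.** System noise for a 2 μs rectangular pulse.

| Method | $T_{\rm sys}$ (K) |
|---|---|
| Pre-cooling to 29.1 K, then critical coupling | 1572 |
| Any lossless time-invariant matching network | $\ge772$ |
| Three-step schedule, $K=100$, no pump | $\le681$ |
| Three-step schedule, $K\to\infty$, no pump (optimal) | 633 |
| Three-step schedule, $G=100$, any $K>0$ | $\le343$ |
| Any schedule, any $K$ and $G$ | $\ge290$ |

*Practicalities:*

[i] Cooling below $P$ requires $T_A>T_B$. This holds for the data-sheet parameters quoted in Ref. [3], which should be confirmed by measurement. Standard models of bare transistors give $T_A\le T_B$ [18]. For such devices, Theorem 1 shows that cold damping is already optimal among all protocols.

[ii] A matched ambient loss of transmission $\eta$ replaces $T_A$ by $\eta T_A+(1-\eta)T_0$, and $T_B$ by $[T_B+(1-\eta)T_0]/\eta$. Both theorems then apply unchanged. The 0.19 dB switch path of Ref. [3] would raise the 681 K entry to about 910 K. This still beats lossless APC, but beating the time-invariant bound without a pump needs a better switch.

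[iii] The parametric element's loss must be included in the quality factors. We have neglected pump noise and loop delay. In the finite design, the delay must be short compared with the idler's response time of about 20 ns.

To conclude, the temperature of an ACL's input is not the limit of the cooling that it can provide. At strong coupling the limit is the colder of its two noise waves, and Eq. (6) gives the limit at every finite coupling. The same quadratic determines the best sensitivity to a known transient. A natural first experiment is to feed back the output that APC currently discards.

---

# SUPPLEMENTAL MATERIAL

## S1. PROOF OF THEOREM 1

### A. Conditional covariance

Write $a_j=(x_{2j-1}+ix_{2j})/\sqrt2$. Let $J$ be the symplectic form and $\mathcal H(t)$ the real symmetric Hamiltonian matrix, bounded on finite intervals. Define

$$D=\bigoplus_j\gamma_jI_2,\qquad C=\bigoplus_j\sqrt{\kappa_j\gamma_j}\,I_2,\qquad M=J\mathcal H-\tfrac12(D+C^2).$$

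We use the conditionally Gaussian filtering theorem [19]. It states that a linear system whose coefficients depend causally on the record remains Gaussian given the record, and that its conditional moments obey the Kalman–Bucy equations along each realization. The known drive does not affect the covariance $V$. Thus $V(0)=T_0I$ and

$$\dot V=\mathcal F(V)\equiv MV+VM^{\mathsf T}+T_0D+T_AC^2-\frac{(V-T_A)C^2(V-T_A)}{T_\Sigma}.\tag{S1}$$

If $V_1$ is the target's $2\times2$ block, then $T_{\rm mode}\ge\langle\tfrac12\operatorname{tr}V_1\rangle$.

For pre-programmed $\mathcal H$ and $C$, proportional feedback turns $V$ into the actual covariance, as in Ref. [20]. Take

$$du=-L\,dy,\qquad L=(V-T_A)C/T_\Sigma.\tag{S2}$$

The closed loop has drift $M-LC$ and diffusion matrix

$$T_0D+T_A(C+L)(C+L)^{\mathsf T}+T_BLL^{\mathsf T}>0.$$

Substitution shows that its covariance equation, evaluated at $V$, is Eq. (S1). In particular, let $V$ be a constant positive-definite zero of $\mathcal F$. Lyapunov's theorem then shows that the closed loop is stable and that its covariance converges to $V$.

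### B. Lower bounds in (a) and (c)

Both $H_0$ and $H_K$ are nonnegative on $[-R,P]$, and $H_\kappa$ is affine in $\kappa$. Hence

$$H_\kappa(z)\ge0\quad\text{for } -R\le z\le P,\quad 0\le\kappa\le K.\tag{S3}$$

Let $V_0$ be a constant Hermitian matrix with $V_0\le T_0I$ and $\mathcal F(V_0)\ge0$ at all times. The difference $W=V-V_0$ obeys

$$\dot W=\mathcal AW+W\mathcal A^\dagger+\mathcal F(V_0),\qquad \mathcal A=M-\left[\tfrac12(V+V_0)-T_A\right]C^2/T_\Sigma .$$

Variation of constants gives $W(t)\ge0$ along every realization.

For (a), $\mathcal H$ commutes with $J$. Take $V_0=PI$. The Hamiltonian term $J\mathcal HV_0-V_0\mathcal HJ$ vanishes, so $\mathcal F(V_0)=\bigoplus_j\gamma_jH_{\kappa_j}(P)I_2\ge0$. Thus $T_{\rm mode}\ge P$.

For (c), take $V_0=i\nu J$ with $\nu=\min(P,R)$. The Hamiltonian term now vanishes for *every* $\mathcal H$. The remainder of $\mathcal F(V_0)$ is block diagonal, with eigenvalues $\gamma_jH_{\kappa_j}(\pm\nu)$. These are nonnegative by Eq. (S3), so $V\ge i\nu J$.

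Let $e$ be the unit eigenvector of the target's block of $iJ$ with eigenvalue $+1$. Since $V_1$ is real and symmetric, $\tfrac12\operatorname{tr}V_1=e^\dagger V_1e\ge\nu$.

### C. Attainment in (a) and (c)

For one mode with $\kappa=K$ and $\mathcal H=0$, the matrix $V=PI$ is a zero of $\mathcal F$. The feedback (S2) therefore attains $P$. It remains to approach $R$ when $R<P$.

In the two-mode circuit, the pairs $\sqrt2(\operatorname{Re}a,\operatorname{Re}b)$ and $\sqrt2(\operatorname{Im}a,-\operatorname{Im}b)$ are independent and obey identical equations. For each pair,

$$M=\begin{pmatrix}-\gamma_a/2&g\\g&-\gamma_b(1+K)/2\end{pmatrix},\qquad V=\begin{pmatrix}p&c\\c&q\end{pmatrix}.$$

Put $m=K\gamma_b/T_\Sigma$ and $\tilde g=2g/m$. Using Eq. (6), the three entries of $\mathcal F(V)=0$ become

$$\begin{aligned}\varepsilon(T_0-p)+\tilde gc&=c^2,\\ \tilde gc&=(q-P)(q+R),\\ \tilde g(p+q)&=c\,(\varepsilon+2q-P+R).\end{aligned}\tag{S4}$$

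Define $U=\delta(P+R+\delta)$ and $Y=P+R+2\delta+\varepsilon$, and set

$$q=P+\delta,\qquad p=\frac{\varepsilon YT_0+U(R+\delta+\varepsilon)}{\varepsilon Y+U},\qquad c^2=\frac{U(p+q)}Y,\qquad \tilde g=\frac Uc.\tag{S5}$$

The last two equations of (S4) hold by inspection. The first reads $\varepsilon Y(T_0-p)+U(Y-q-p)=0$, which holds because $Y-q=R+\delta+\varepsilon$.

Since $R+\delta+\varepsilon<T_0$, we have $p>R+\delta$. Therefore

$$\frac1p+\frac1q<\frac{P+R+2\delta}{U+PR}<\frac YU .$$

This is equivalent to $pq>c^2$, so $V>0$. By Sec. A, the feedback

$$du_a=-\frac{\sqrt{K\gamma_b}}{T_\Sigma}\,c\,dy^*,\qquad du_b=-\frac{\sqrt{K\gamma_b}}{T_\Sigma}\,(q-T_A)\,dy$$

is stabilizing and yields $T_{\rm mode}=p$, which is Eq. (7). Letting $\gamma_a/\gamma_b\to0$ and then $\delta\to0$ gives $p\to R$.

### D. A single mode

If $R\ge P$, part (b) follows from (a) and (c). So suppose that $R<P$.

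Let $V$ have eigenvalues $v_1,v_2$, trace $s$ and determinant $n^2$. The Hamiltonian conserves the determinant, so

$$\frac{d(n^2)}{dt}=\gamma\left[v_2H_\kappa(v_1)+v_1H_\kappa(v_2)\right].$$

The bracket is affine in $\kappa$. At $\kappa=0$ it equals $T_0s-2n^2\ge2n(T_0-n)$. At $\kappa=K$ it equals

$$\frac K{T_\Sigma}\left[s(PR-n^2)+2(P-R)n^2\right].\tag{S6}$$

Both values are nonnegative when $n^2\le PR$. Hence $n$ never falls below $\sqrt{PR}$, and $s/2\ge n\ge\sqrt{PR}$.

For attainment, set $\kappa=K$ and keep $V$ diagonal. A real pump adds $+\mu$ and $-\mu$ to the logarithmic derivatives of $v_1$ and $v_2$. It can therefore hold their ratio, and so $\sigma=s/n$, at any chosen value. By Eq. (S6), $n$ converges to the positive root of

$$\sigma(PR-n^2)+2(P-R)n=0,$$

which tends to $\sqrt{PR}$ as $\sigma\to\infty$. A final short, strong pump pulse restores $v_1=v_2$ with an arbitrarily small change in $n$. The feedback (S2) makes this the actual covariance. ∎

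*Unequal frequencies.* Quadratic Hamiltonians act canonically on amplitudes normalized to photon number. Every temperature attached to a mode of frequency $f_j$ is therefore multiplied by $f_0/f_j$. The argument of Sec. B then gives the floor $\min_j(f_0/f_j)\min(P_j,R_j)$. Equation (7) holds with the idler's $P$, $R$ and $T_\Sigma$ so rescaled. The gain found here thus combines with the usual gain from frequency conversion.

## S2. PROOF OF THEOREM 2

### A. Adaptivity does not help

The conditional mean of the field has the form $\hat a_0+\theta\hat a_1$. The coefficient $\hat a_1$ obeys a linear equation determined by the paths of $\kappa$, $\Delta$ and $\mu$ alone. The innovations have intensity $T_\Sigma$, so the innovations form of the likelihood [19] gives

$$\rho=\Big\langle\int\kappa|\hat a_1|^2dt\Big\rangle\Big/T_\Sigma .$$

For each realization, the integral equals that of the pre-programmed schedule with the same control paths. It therefore suffices to treat such schedules, with $du=0$.

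### B. An identity for the noise

On a window $[t_i,t_f]\supset[0,\tau]$, the record is now Gaussian and $\theta$ shifts only its mean. Hence $\rho=\sup_wS^2/N$, where

$$X=\operatorname{Re}\int w^*dy,\qquad S=\partial_\theta\langle X\rangle,\qquad N=2\operatorname{Var}X.$$

Given the filter $w$, define $\lambda$ by

$$\dot\lambda=\left[\tfrac12(1+\kappa)-i\Delta\right]\lambda-\tfrac12\mu\lambda^*-\sqrt\kappa\,w,\qquad\lambda(t_f)=0.\tag{S7}$$

Put $v=\sqrt\kappa\lambda-w$ and $E=|\lambda|^2$. Integrating $d\operatorname{Re}(\lambda^*a)$ gives

$$X=\operatorname{Re}\Big[\lambda^*a\big|_{t_i}+\int\big(\theta\lambda^*f\,dt+\lambda^*d\xi+v^*dA+w^*dB\big)\Big].$$

It follows that

$$S=\operatorname{Re}\int\lambda^*f\,dt,\qquad N=T_0E(t_i)+\int\big(T_0E+T_A|v|^2+T_B|w|^2\big)dt.$$

Equation (S7) implies $\dot E=E+|v|^2-|w|^2-\operatorname{Re}(\mu\lambda^{*2})$. For any real absolutely continuous $z(t)$, completing the square in $w$ then gives

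$$\begin{aligned}T_0E+T_A|v|^2+T_B|w|^2={}&\frac{d(zE)}{dt}+E\left[H_\kappa(z)-\dot z\right]+z\operatorname{Re}(\mu\lambda^{*2})\\&+T_\Sigma\Big|w-\sqrt\kappa\,\lambda\,\frac{T_A-z}{T_\Sigma}\Big|^2.\end{aligned}\tag{S8}$$

### C. Upper bound

Take a path allowed in Eq. (10), and extend it by constants outside $[0,\tau]$. There $\Phi(z)\ge0$, which also implies $z(t_i)\le T_0$. Integrating Eq. (S8) gives

$$N\ge\int_0^\tau E\,[\Phi(z)-\dot z]\,dt.$$

Since $|S|\le\int\sqrt E\,|f|\,dt$, the Cauchy–Schwarz inequality bounds $S^2/N$ by the integral in Eq. (10).

### D. Attainment

By letting $\Delta$ follow the phase of $f$ and changing frame, we may assume that $f\ge0$ and $\Delta=0$.

Fix $\zeta>0$. The controls that minimize $H_\kappa(z)+\mu z$ are step functions of $z$, and at each step every value of the switching control is a minimizer. Replace the steps by sufficiently narrow ramps. This gives Lipschitz functions $\kappa(z)$ and $\mu(z)$ on $[z_-,z_+]$ such that

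$$h(z)\equiv H_{\kappa(z)}(z)+\mu(z)z\quad\text{satisfies}\quad\Phi\le h\le\Phi+\zeta,\qquad h(z_\pm)=0.$$

Let $k(z)=-1+\mu-\kappa(2z+T_B-T_A)/T_\Sigma$ be the $z$-derivative of $H_\kappa+\mu z$ at fixed controls. At fixed controls, $H_\kappa+\mu z$ is concave and positive at $z=0$. Hence $k(z_+)<0<k(z_-)$.

Extend $h$ and $k$ by constants outside $[z_-,z_+]$, and solve

$$\dot z=h(z)-f/\lambda,\qquad\dot\lambda=-\tfrac12k(z)\lambda,\qquad z(0)=z_+,\quad\lambda(0)=\lambda_0>0.\tag{S9}$$

Both $h$ and $k$ are bounded and Lipschitz, so $z(\tau)$ is continuous in $\lambda_0$. It tends to $z_+$ as $\lambda_0\to\infty$, and to $-\infty$ as $\lambda_0\to0$. Choose $\lambda_0$ so that $z(\tau)=z_-$.

Outside $[z_-,z_+]$ we have $\dot z\le0$, so this path stays inside the interval. It equals $z_+$ for $t<0$ and $z_-$ for $t>\tau$, and $\lambda$ decays exponentially in both directions.

Use the schedule $\kappa(z(t))$, $\mu(z(t))$ and the filter $w=\sqrt\kappa\lambda(T_A-z)/T_\Sigma$. The differential equation (S7) is then the second equation of (S9). On the whole time axis, Eq. (S8) gives $N=\int\lambda f\,dt=S$.

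To obtain a finite window, start at a very early $t_i$. During the last unit of time before a very late $t_f$, set $\kappa=K$ and taper $\lambda$ linearly to zero, defining $w$ by Eq. (S7). These changes leave $S$ fixed and alter $N$ by exponentially small amounts. Thus $\sup\rho\ge\int\lambda f\,dt$.

Finally, let $\beta=T_0/(T_0+\zeta)$. Concavity and $\Phi(0)=T_0$ give

$$\Phi(\beta z)-\beta\dot z\ge\beta(f/\lambda-\zeta)+(1-\beta)T_0=\beta f/\lambda .$$

The path $\beta z$ is therefore allowed in Eq. (10), and the infimum there is at most $\beta^{-1}\int\lambda f\,dt$. Letting $\zeta\to0$ completes the proof. ∎

## S3. NOISE ANALYSIS FOR A RECTANGULAR PULSE

Throughout this section, $f=1$ on $[0,\tau]$.

### A. Equation (11) and the corollary

Take $\lambda=e^{t/2}$ and $\kappa=\mu=w=0$ during the pulse, with the tails constructed in Sec. S2 D. By Eq. (S8), the two tails contribute $z_+$ and $|z_-|x^2$ to $N$. Thus

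$$S=2(x-1),\qquad N=z_++T_0(x^2-1)+|z_-|x^2,$$

which proves Eq. (11).

For $G=0$ and $K\to\infty$, $N$ tends to $N_\infty=T_A+T_0(x^2-1)+T_Bx^2$. Define a trial path by

$$\dot z=T_0-z-(N_\infty/S)e^{-t/2},\qquad z(0)=T_A.$$

Integration gives $z(\tau)=-T_B$. The quantity $e^t\dot z$ is increasing, so $z$ decreases throughout if $\dot z(\tau)\le0$. This condition rearranges to $(x-1)^2\le T_\Sigma/(T_0+T_B)$.

The path then stays in $[-T_B,T_A]$, where $\Phi=T_0-z$ for every $K$. Equation (10) gives $\rho_*\le S^2/N_\infty$, which the schedule attains in the limit. ∎

### B. Pre-cooling followed by constant coupling

Suppose that the mode starts at temperature $T_i$ at $t=0$ and is read at constant $\kappa$. In this subsection, $P$ and $-R$ denote the roots of $H_\kappa$, and $\Omega=\kappa(P+R)/2T_\Sigma$. Equation (S8) with $z\equiv(P-R)/2$ gives

$$N=(T_i-z)\lambda(0)^2+\frac{P+R}{2\Omega}\int_0^\infty(\dot\lambda^2+\Omega^2\lambda^2)\,dt.$$

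For $T_i=P$, this quadratic form has the Green's function $e^{-\Omega|t-t'|}/(P+R)$. Changing $T_i$ is a rank-one perturbation, so

$$\rho=\frac1{(P+R)\Omega^2}\left[2(\Omega\tau-1+e^{-\Omega\tau})+\frac{P-T_i}{R+T_i}(1-e^{-\Omega\tau})^2\right].$$

At $\kappa=1$ we have $P=96.7$ K, $R=119.9$ K and $\Omega=2.784$. With $T_i=29.1$ K and $\tau=1/9$, this gives $T_{\rm sys}=1572$ K.

### C. Time-invariant matching

Let a lossless time-invariant network transmit a fraction $\eta(\omega)$ of the power from the cavity's internal loss to the LNA. The signal enters in the same way as $\xi$, and the output noise is $\eta T_0+(1-\eta)T_A+T_B$.

Put $T'=T_0-T_A$, $r=\eta T'/T_\Sigma$ and $s=\sin(\omega\tau/2)/(\omega\tau/2)$. The matched filter gives

$$\rho=\frac{\tau^2}{T'}\int\frac{s^2r}{1+r}\,\frac{d\omega}{2\pi}.$$

In our units, the Bode–Fano inequality [21] reads $-\int\ln(1-\eta)\,d\omega/2\pi\le1$. It implies $\int\eta\,d\omega/2\pi\le1$. Maximizing over $r\ge0$ shows that

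$$\frac{s^2r}{1+r}\le\left[|s|-\tfrac12\right]_+^2+\frac r4.$$

Let $u_0=1.8955$ be the positive root of $\sin u_0=u_0/2$. Integration then gives

$$\rho\le\frac\tau{T'}\left\{\frac2\pi\left[\operatorname{Si}(2u_0)-\operatorname{Si}(u_0)\right]+\frac{\tau T'}{4T_\Sigma}\right\}.$$

At $\tau=1/9$ the two terms in braces are $0.1523$ and $0.1876$. Hence $T_{\rm sys}\ge772$ K.
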